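\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\zz}{\mathbf z}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Cluster Structures in Mixed Grassmannians without Weaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fu's theorem that the ring of $\mathrm{SL}_d$-invariants of $n>d^2$ vectors and covectors has a natural cluster structure for every $d$-admissible signature. The seeds are written down directly from pairings of flags, and two three-term identities supply all the mutations we need. The proof also covers even $d$.
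\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History and background}

Let $V$ be a complex vector space of dimension $d$. The $\mathrm{SL}(V)$-invariant polynomials in $n$ vectors and covectors form the \emph{mixed Pl\"ucker ring} $R$. Weyl \cite{Weyl} showed that $R$ is generated by determinants of $d$ vectors, determinants of $d$ covectors, and pairings. We call these the \emph{Weyl generators}.

When there are no covectors, $R$ is the coordinate ring of a Grassmannian, and Scott \cite{Scott} proved that it is a cluster algebra. Fomin and Pylyavskyy \cite{FP} conjectured the same in general, with a structure that depends on the \emph{signature}, the cyclic order in which vectors and covectors are arranged. They settled the case $d=3$. Carde \cite{Carde} treated signatures in which the vectors are consecutive.

Fu \cite{Fu} proved the conjecture for odd $d$, $n>d^2$, and all $d$-admissible signatures. The seeds there are obtained by gluing two Demazure weaves \cite{CZ,CGGLSS}. The proof uses the classification of weaves up to mutation and a case-by-case study of the Lusztig cycles and decorations of a particular weave.

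\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $n>d^2$, and let $\sigma$ be a $d$-admissible signature of size $n$. Then $R$ is a cluster algebra, with frozen variables not inverted, whose seeds include the explicit seeds $\Sigma_T$ of Definition~\ref{def:seed}. Moreover:
\begin{enumerate}
\item[(a)] every Weyl generator is a cluster or frozen variable (for even $d$, the pairings up to sign);
\item[(b)] all cluster and frozen variables are multi-homogeneous;
\item[(c)] the structure is invariant under cyclic shifts of $\sigma$.
\end{enumerate}
\end{theorem}

For odd $d$ this is \cite[Theorem 1.1]{Fu}; the even case was left open there. Our proof quotes only Weyl's theorem, the factoriality of $R$, and the Laurent phenomenon. Afterwards we check that our seeds agree with Fu's. That comparison quotes the description of the weave seeds from \cite{Fu}, and nothing else depends on it.

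Two things make the proof short. First, one formula gives the quiver everywhere, including the places where the natural invariants vanish or factor. Second, a whole sequence of mutations can be certified by one identity in an exterior square, so no intermediate quiver is ever computed.

Several ingredients are borrowed. The flags $\F_j$ and the factorization in Lemma~\ref{lem:values} appear in \cite{Fu}, extending the special invariants of \cite{FP}. Recording a quiver as a bivector is due to Fock and Goncharov \cite[\S6]{FG}. For transversal flags, our ladders, flips and turning moves are modelled on the triangulations, flips and reflections of Shen and Weng \cite{SW}. Carrying a vector past the other letters parallels the generalized strips of \cite[\S4.4]{Fu}. The last step is the argument of Geiss, Leclerc and Schr\"oer \cite{GLS}, which Fu also uses.

\subsection{Organization of the paper}

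Section~\ref{sec:prelim} contains the linear algebra and the lemma on mutations. Section~\ref{sec:seeds} defines the seeds. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:beyond} compares the result with earlier constructions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Signatures and the mixed Pl\"ucker ring}

Fix $d\ge 3$ and $n>d^2$, so that $n\ge 2d+4$. A \emph{signature} is an $n$-periodic map $\sigma:\Z\to\{\pm1\}$. The vertex $j$ is \emph{black} ($\bullet$) if $\sigma(j)=1$ and \emph{white} ($\circ$) otherwise. We assume that $\sigma$ is \emph{$d$-admissible}: for every $j$, the sums $\sigma(j)+\dots+\sigma(j')$ with $j'\ge j$ meet every residue class modulo $d$.

Let $u_j\in V$ for black $j$ and $u_j\in V^*$ for white $j$, subject to
\[
u_{j+n}=(-1)^{d-1}u_j .
\]
The ring $R$ of invariant polynomials in $u_1,\dots,u_n$ is a unique factorization domain \cite[Theorem 3.17]{PV}. Its dimension is $dn-d^2+1$: some $d$ of the $u_j$ have the same colour, and once their determinant is inverted, the others have $d(n-d)$ free coordinates in that basis.

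\subsection{Cluster algebras}

Our cluster algebras come from quivers without arrows between frozen vertices. They are generated over $\C$ by all cluster and frozen variables. The \emph{Laurent phenomenon} says that every element is a Laurent polynomial in every extended cluster, with no frozen variable in the denominator \cite[Theorem 3.1]{FZ1}, \cite[Proposition 11.2]{FZ2}.

Take a set of formal symbols, some of them frozen. Form the second exterior power of the group of Laurent monomials in these symbols, tensor it with $\mathbb Q$, and set $f\wedge f'=0$ for frozen $f,f'$. Thus $AB\wedge C=A\wedge C+B\wedge C$. We identify a quiver with the bivector $\sum_{y\to z}y\wedge z$. Put
\[
[A,B,C]=A\wedge B+B\wedge C+C\wedge A=(A/C)\wedge(B/C).
\]
This bracket is alternating, and it is unchanged when its three entries are multiplied by a common monomial.

Suppose that the terms of a quiver $W$ involving $z$ are $(M/N)\wedge z$, where $M,N$ are coprime monomials. Then the exchange relation at $z$ is $zz'=M+N$, and the rule for quiver mutation reads
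\begin{equation}\label{eq:mut}
\mu_zW=W+[zz',M,N].
\end{equation}

\begin{lemma}\label{lem:exchange}
Let $\zz_0,\dots,\zz_m$ be sets of symbols, where $\zz_i$ is obtained from $\zz_{i-1}$ by replacing $z_i$ with $z_i'$, and these $2m$ symbols are distinct and not frozen. Let $M_i,N_i$ be coprime monomials in $\zz_{i-1}\setminus\{z_i\}$. Suppose that quivers $W$ on $\zz_0$ and $W'$ on $\zz_m$ satisfy
\[
W'-W=\sum_{i=1}^m\pm[z_iz_i',M_i,N_i].
\]
Then mutating $W$ at $z_1,\dots,z_m$ gives $W'$, with exchange relations $z_iz_i'=M_i+N_i$.
\end{lemma}

\begin{proof}
Swapping $M_i$ and $N_i$ if needed, take all signs positive. The symbol $z_1$ occurs neither in $W'$ nor in the brackets with $i>1$. So the terms of $W$ involving $z_1$ are $(M_1/N_1)\wedge z_1$. Apply \eqref{eq:mut} and induct on $m$.
\end{proof}

\subsection{Letters acting on flags}

Fix a volume element $e$, and use it to identify $\bigwedge^dV$ with $\C$. A \emph{letter} is a vector or a covector; its sign $\epsilon$ is $1$ or $-1$ accordingly. Letters act on $F\in\bigwedge^mV$ by
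\[
vF=v\wedge F,\qquad \xi F=(-1)^{d-m}\iota_\xi F\qquad(v\in V,\ \xi\in V^*),
\]
where $\iota_\xi$ is the usual contraction. For $G\in\bigwedge^{d+1-m}V$, the Leibniz rule gives
\begin{equation}\label{eq:leibniz}
v\xi F=\xi vF+(-1)^{d-m}\xi(v)F,\qquad \xi F\wedge G=(-1)^{d-m}F\wedge\xi G.
\end{equation}

\begin{remk}[Duality]\label{rem:dual}
Define $\psi:\bigwedge^mV^*\to\bigwedge^{d-m}V$ by $\psi(\xi_1\wedge\dots\wedge\xi_m)=\xi_1\cdots\xi_me$. Give $V^*$ the volume element $\psi^{-1}(1)$, and regard $v\in V$ as the covector $\xi\mapsto(-1)^{d-1}\xi(v)$ on $V^*$. The first formula in \eqref{eq:leibniz} shows, by induction on $m$, that $\psi$ commutes with all letters. The second gives $(\xi_1\cdots\xi_me)\wedge G=\xi_1\cdots\xi_mG$ for $G\in\bigwedge^mV$, so $\psi$ preserves wedge products of complementary degrees. Hence everything below is symmetric under exchanging the two colours and replacing each index $k$ by $d-k$.
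\end{remk}

A \emph{flag} is a sequence $A=(A^0=1,A^1,\dots,A^d=e)$ of nonzero decomposable elements $A^k\in\bigwedge^kV$ with nested spans. For a letter $u$, put
\[
(uA)^k=uA^{k-\epsilon(u)}\quad(0<k<d),\qquad
f(u,A)=\begin{cases}uA^{d-1}&\text{if }u\in V,\\ uA^1&\text{if }u\in V^*.\end{cases}
\]
If $f(u,A)\ne0$, then $uA$ is again a flag. The \emph{column} of a pair of flags is
\[
X(A,B)=(X_1,\dots,X_{d-1}),\qquad X_k=A^k\wedge B^{d-k}.
\]
The flags are \emph{transversal} if no $X_k$ vanishes.

\begin{lemma}\label{lem:square}
Let $\alpha,\beta$ be letters with $f=f(\alpha,A)$ and $f'=f(\beta,B)$ nonzero. Put
\[
P=X(A,B),\quad a=X(\alpha A,B),\quad b=X(A,\beta B),\quad S=X(\alpha A,\beta B).
\]
Then, for $0<k<d$,
\begin{equation}\label{eq:three}
S_kP_k=a_kb_k+N_k,
\end{equation}
where
\begin{equation}\label{eq:N}
N_k=\begin{cases}
a_{k+1}b_{k-1}&\text{if }\alpha,\beta\in V\quad(a_d=f,\ b_0=f'),\\
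S_{k+1}P_{k-1}&\text{if }\alpha\in V,\ \beta\in V^*\quad(S_d=ff',\ P_0=1).
\end{cases}
\end{equation}
For $\alpha\in V^*$, the formulas for $N_k$ are the duals of these.
\end{lemma}

\begin{proof}
By duality and continuity, assume that $\alpha\in V$ and that $A,B$ are transversal. All three terms are linear in the same four components of $A$ and $B$. So we may rescale these and take $A^k=e_1\wedge\dots\wedge e_k$ and $B^{d-k}=e_{k+1}\wedge\dots\wedge e_d$ in a basis of volume $e$. In these coordinates $P_k=1$ and $a_k=(-1)^{k-1}\alpha_k$.

If $\beta\in V$, then $b_k=\beta_{k+1}$ and $S_k=(-1)^{k-1}(\alpha_k\beta_{k+1}-\alpha_{k+1}\beta_k)$. If $\beta\in V^*$, then $b_k=(-1)^{k-1}\beta_k$ and $S_k=\sum_{i\ge k}\alpha_i\beta_i$. Both cases give \eqref{eq:three}.
\end{proof}

\subsection{Ladders}

Let $P,Q$ be columns of $d-1$ monomials and let $f$ be a monomial. Put $Q_d=f$ and $C(P)=\sum_{k=1}^{d-2}P_k\wedge P_{k+1}$. The \emph{ladder} on these labels is
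\[
L^+(P,Q,f)=\sum_{k=1}^{d-1}\frac{Q_k}{Q_{k+1}}\wedge P_k\;-\;Q_{d-1}\wedge f\;-\;\tfrac12C(P)-\tfrac12C(Q).
\]
It consists of the zigzag $Q_1\to P_1\to Q_2\to\dots\to P_{d-1}\to f$, the arrow $f\to Q_{d-1}$, and half-arrows running back along both columns. Define $L^-(P,Q,f)$ by the same formula with both columns read in reverse order.

\begin{lemma}\label{lem:ladder}
Let $P,a,b,S$ be any columns of monomials, and let $f,f'$ be any monomials. Choose the colours of $\alpha,\beta$, put $\epsilon=\epsilon(\alpha)$ and $\epsilon'=-\epsilon(\beta)$, and define $N_k$ as in Lemma~\ref{lem:square}. Then
\begin{equation}\label{eq:ladder}
L^\epsilon(b,S,f)+L^{\epsilon'}(a,S,f')-L^\epsilon(P,a,f)-L^{\epsilon'}(P,b,f')=\sum_{k=1}^{d-1}[S_kP_k,\,a_kb_k,\,N_k].
\end{equation}
\end{lemma}

\begin{proof}
Reversing all columns if needed, let $\alpha$ be black. Put $M_k=a_kb_k$. If $\beta$ is black, both sides expand to
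\[
\sum_k S_kP_k\wedge\frac{M_k}{N_k}+C(a)-C(b)+M_{d-1}\wedge f+M_1\wedge f'.
\]
On the right, the terms $a_k\wedge b_{k-1}+b_k\wedge a_{k+1}$ telescope. If $\beta$ is white, put $M_0=1$ and $M_d=ff'$. Both sides expand to
\[
\sum_k\Bigl(S_k\wedge\frac{M_k}{M_{k-1}}+P_k\wedge\frac{M_k}{M_{k+1}}\Bigr)+C(P)-C(S)+\frac{M_{d-1}}{S_{d-1}}\wedge ff'.
\]
Here the terms $S_{k+1}\wedge P_k+P_{k-1}\wedge S_k$ telescope.
\end{proof}

\section{The Seeds}\label{sec:seeds}

\subsection{The flags of a signature}

Define $\F_j$ by $\F_j^0=1$, $\F_j^d=e$ and
\[
\F_j=u_j\F_{j+1}.
\]
By admissibility, the recursion for $\F_j^k$ reaches degree $0$ or $d$ after finitely many steps. So $\F_j^k$ is an equivariant polynomial in the letters. Put $f_j=f(u_j,\F_{j+1})\in R$.

An \emph{arc} is an interval $J=[p,q)$ with $0\le|J|\le n$, taken modulo shifts by $n$. All empty arcs are identified, and so are all full ones. The complement of $J$ is $J^c=[q,p+n)$. The arc has \emph{type} $(x,y)$ if it has $x$ black and $y$ white vertices. Put
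\[
X_k(J)=X_k(\F_p,\F_q)\in R.
\]
Counting the letters in $\F_j^k$ gives $\F_{j+n}^k=(-1)^{(d-1)k}\F_j^k$. Hence $f_j$ and $X_k(J)$ are unchanged by shifts by $n$, and
\[
X_k(J)=X_{d-k}(J^c).
\]

\begin{lemma}\label{lem:generic}
For generic letters, each $\F_j$ is a flag and $f_j\ne0$. If $J$ has type $(x,y)$ and $|J|\le n/2$, then $X_k(J)\ne0$ whenever $k\le x$ or $k\ge d-y$.
\end{lemma}

\begin{proof}
For a generic vector $\alpha$, the number $X_k(\alpha A,B)$ is nonzero as soon as $X_{k-1}(A,B)$ or $X_k(A,B)$ is; here $X_0=X_d=1$. The dual statement holds for covectors. So if $E$ is a flag and $w$ is a word of generic letters of type $(x,y)$, then $X_k(wE,E)\ne0$ for $k\le x$ and for $k\ge d-y$. In particular $wE$ is transversal to $E$ once $|w|\ge d-1$.

Split the circle into two arcs of length at least $d-1$, the first ending with $J$. On each arc choose a flag $E$ and a generic word as above. Since $\mathrm{GL}(V)$ is transitive on transversal pairs of flags, up to scaling their components, we can move the second choice so that the two sequences of flags close up. For the resulting letters, induction along the recursion shows that each $\F_j^k$ is a nonzero multiple of the $k$th component of the flag placed at $j$. This proves all the nonvanishing statements.

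Finally, a letter preserves decomposability and nesting whenever the results are nonzero. Follow the recursion for $\F_j^k$ and $\F_j^{k+1}$ until one of them becomes $1$ or $e$. This shows that they are nested.
\end{proof}

\subsection{Symbols and labels}

Call an arc $J=[p,q)$ \emph{short} if $|J|\le d$. If its letters are the vectors $v_1,\dots,v_x$ and the covectors $\xi_1,\dots,\xi_y$, each listed from left to right, put
\[
\lambda(J)=v_1\cdots v_x\F_q^{d-x},\qquad \lambda^*(J)=\xi_1\cdots\xi_y\F_q^{y}.
\]

\begin{defn}
We use the following formal \emph{symbols}. The \emph{value} of a symbol is the element of $R$ with the same name.
\begin{itemize}
\item The frozen symbols are $f_1,\dots,f_n$.
\item There is a symbol $X_k(J)=X_{d-k}(J^c)$, $0<k<d$, if $d<|J|<n-d$, and also if $J$ is short of type $(x,y)$ and $k<x$ or $k>d-y$.
\item There is a symbol $\lambda(K)$ for each short arc $K=\bullet\cdots\circ$, and a symbol $\lambda^*(K)$ for each short arc $K=\circ\cdots\bullet$.
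\end{itemize}
\end{defn}

Let $J$ be short. If its first black vertex precedes its last white vertex, let $K$ be the arc from the one to the other, and put $\ell(J)=\lambda(K)$. Otherwise put $\ell(J)=1$. If $J=\circ^y\bullet^x$ with $x\ge1$, put $g(J)=f_j$, where $j$ is its first black vertex. Otherwise put $g(J)=1$. Define $\ell^*(J)$ and $g^*(J)$ dually. We will constantly use the following evident rules, and their duals:
\begin{equation}\label{eq:inherit}
\ell^*(\bullet J)=\ell^*(J),\quad g^*(\bullet J)=g^*(J),\quad \ell(J\bullet)=\ell(J),\quad g(J\bullet)=g(J)\ \text{ if }x\ge1.
\end{equation}

\begin{defn}
The column of \emph{labels} of a short arc $J$ of type $(x,y)$ is
\[
Y_k(J)=\begin{cases}
X_k(J)&\text{if }k<x\text{ or }k>d-y,\\
\ell(J)\ell^*(J)\,g(J)&\text{if }k=x<d-y,\\
\ell(J)\ell^*(J)\,g^*(J)&\text{if }k=d-y>x,\\
\ell(J)\ell^*(J)&\text{otherwise}.
\end{cases}
\]
Put $Y_k(J)=Y_{d-k}(J^c)$ if $J^c$ is short, and $Y_k(J)=X_k(J)$ if neither arc is short.
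\end{defn}

\begin{lemma}\label{lem:values}
For a short arc $J$, the value of $Y_k(J)$ is $X_k(J)$ unless $x<k<d-y$. Every symbol has a nonzero value.
\end{lemma}

\begin{proof}
The invariant $\lambda(J)$ is unchanged by deleting an initial white vertex, or a final black vertex that is not the only black one. So $\ell(J)g(J)$ has value $\lambda(J)$, and dually $\ell^*(J)g^*(J)$ has value $\lambda^*(J)$.

By duality we need only treat $k=x$, with $0<x<d$. If $J=\bullet^x\circ^y$, then $\F_p^x=v_1\wedge\dots\wedge v_x$, so $X_x(J)=\lambda(J)$, as required. If $J=\circ^y\bullet^x$ and $x+y=d$, the dual of this computation applies.

In the remaining cases the recursion for $\F_p^x$ does not reach degree $0$ or $d$ along $J$. Indeed, its degree at $t$ is the number of white vertices in $[p,t)$ plus the number of black vertices in $[t,q)$. Thus $\F_p^x=u_p\cdots u_{q-1}\F_q^y$. Move the covectors to the right using \eqref{eq:leibniz}. We obtain $\lambda^*(J)\,v_1\wedge\dots\wedge v_x$, plus terms in which fewer than $y$ covectors act on $\F_q^y$. The latter lie in the ideal generated by the span of $\F_q^y$, so they vanish when wedged with $\F_q^{d-x}$. Hence $X_x(J)=\lambda(J)\lambda^*(J)$. This is the claim, since here $g^*(J)=1$, and also $g(J)=1$ if $x+y=d$.

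The last assertion now follows from Lemma~\ref{lem:generic}.
\end{proof}

For $x<k<d-y$ the label $Y_k(J)$ is only a placeholder. It lets all columns have the same length.

\subsection{The seed of a chain}

A \emph{chain} $T$ is a sequence of arcs $J_0\subset J_1\subset\dots\subset J_n$ with $|J_r|=r$. The endpoints of these arcs give a triangulation of the $n$-gon in which every triangle has a side on the boundary. The \emph{fan at $p$} is the chain $J_r=[p,p+r)$.

\begin{defn}\label{def:seed}
The seed $\Sigma_T=(\zz_T,W_T)$ is defined as follows. The set $\zz_T$ consists of the $f_j$ and all symbols dividing a label of some $J_r$. The quiver $W_T$ is a sum with one ladder for each inclusion $J\subset J'$ of consecutive arcs. If $j$ is the added vertex, this ladder is
\[
\begin{array}{ll}
L^{\sigma(j)}\bigl(Y(J),Y(J'),f_j\bigr)&\text{if $j$ is added on the left},\\[2pt]
L^{-\sigma(j)}\bigl(Y(J'),Y(J),f_j\bigr)&\text{if $j$ is added on the right}.
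\end{array}
\]
\end{defn}

The first and last ladders involve only frozen symbols, so they vanish. Each nontrivial column lies in two ladders, so $W_T$ has integer coefficients. The seed is unchanged if every arc is replaced by its complement, and the definition is compatible with duality.

\begin{lemma}\label{lem:count}
We have $|\zz_T|=dn-d^2+1$.
\end{lemma}

\begin{proof}
Let $r\le d$ and let $J_{r-1}$ have type $(x,y)$. By duality assume that the added vertex is black. The new mutable symbols are the $X_k(J_r)$ with $k\le x$ or $k>d-y$ and, if $y\ge1$, one of $\ell(J_r)$ and $\ell^*(J_r)$. There are $x+y=r-1$ of them. The same count applies to short complements. The total is $2\binom d2+(n-2d-1)(d-1)+n$.
\end{proof}

\begin{example}
Let $d=3$, let $\sigma$ begin with $\bullet\circ\bullet\bullet\bullet\,\bullet$, and take the fan at $1$. The first columns are
\[
(f_1,1),\qquad(\lambda,\lambda f_2),\qquad(\det(u_1,u_4,u_5),\lambda\lambda^*),
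\]
where $\lambda=\det(u_1,u_3,u_4)$ and $\lambda^*=u_2(u_4)$. After cancellation, the arrows at $\lambda$ are $f_1\to\lambda$, $f_3\to\lambda$ and $\lambda\to X_2([1,5))$. The exchange relation is $\lambda\cdot u_2(u_5)=f_1f_3+X_2([1,5))$, as in the worked example of \cite[\S3.4]{Fu}.
\end{example}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Flips are sequences of mutations}

Two chains are related by a \emph{flip} if they differ in exactly one arc.

\begin{prop}\label{prop:flip}
If $T$ and $T'$ are related by a flip, then $\Sigma_{T'}$ is obtained from $\Sigma_T$ by mutating once at each symbol of $\zz_T\setminus\zz_{T'}$. The values of the symbols satisfy the exchange relations used, and in each relation the two monomials are distinct.
\end{prop}

\begin{proof}
Say $T$ contains $I\subset I\beta\subset\alpha I\beta$ and $T'$ contains $I\subset\alpha I\subset\alpha I\beta$, where $\alpha$ and $\beta$ are the vertices adjacent to $I$. By taking complements and duals, assume that $|I|+1\le n/2$ and that $\alpha$ is black. Then $|\alpha I\beta|<n-d$. Put
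\[
P=Y(I\beta),\quad a=Y(\alpha I\beta),\quad b=Y(I),\quad S=Y(\alpha I),\quad f=f_\alpha,\quad f'=f_\beta.
\]
By Lemma~\ref{lem:ladder},
\[
W_{T'}-W_T=\sum_k\tau_k,\qquad \tau_k=[S_kP_k,\,a_kb_k,\,N_k].
\]

We sort the indices $k$ into \emph{active} and \emph{idle} ones. For active $k$, no placeholder occurs in $\tau_k$, so the values satisfy \eqref{eq:three} by Lemma~\ref{lem:values}. We will check that, after a common monomial is cancelled, this relation takes the form $zz'=M+N$ required by Lemma~\ref{lem:exchange}, with $k$ running in decreasing order. We will also check that the idle $\tau_k$ sum to zero. The proposition then follows from Lemma~\ref{lem:exchange}.

Call $k$ \emph{plain} if $P_k$ and $S_k$ are the symbols $X_k(I\beta)$ and $X_k(\alpha I)$. A plain index is active, with $z=P_k$ and $z'=S_k$. Its monomials $a_kb_k$ and $N_k$ are coprime: each label in them is an $X$-symbol, $1$, $f$, $f'$ or $ff'$, except possibly for one entry of $b$, which involves only $\ell,\ell^*,g,g^*$ of $I$.

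If $|I|\ge d$, all indices are plain. So let $|I|<d$, let $I$ have type $(x,y)$, and write $\ell,\ell^*,g,g^*$ for the monomials of $I$. Write $\equiv$ for equality up to frozen factors.

\smallskip
\noindent\textbf{Case 1: $\beta$ is black.} The indices $k\le x$ and $k>d-y$ are plain. Put $s=\ell(\alpha I)$ and $t=\ell^*(I\beta)$. By \eqref{eq:inherit}, $\ell^*(\alpha I)=\ell^*$ and $\ell(I\beta)=\ell$. Also $b_x=\ell\ell^*g(I\beta)$, even when $x=0$.

Suppose $|I|=d-1$. If $y=0$, no index remains. If $y\ge1$, the remaining index $k=x+1=d-y$ is active. Cancelling $\ell\ell^*$ from \eqref{eq:three} leaves
\[
t\,s=a_k\,g^*+a_{k+1}\,g(I\beta),
\]
which exchanges $t$ for $s$.

Suppose $|I|\le d-2$. Then $s=\ell(\alpha I\beta)$ and $t=\ell^*(\alpha I\beta)$ belong to both seeds, and the indices $x<k\le d-y$ are idle. We have
\[
\begin{array}{ll}
S_kP_k=N_k=st\ell\ell^*\,g(\alpha I)g(I\beta)&\text{for }k=x+1,\\[2pt]
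S_kP_k=a_kb_k=st\ell\ell^*\,g^*&\text{for }k=d-y<d,\\[2pt]
S_kP_k\equiv a_kb_k\equiv N_k\equiv st\ell\ell^*&\text{for }x+1<k<d-y.
\end{array}
\]
In each case $\tau_k=0$.

\smallskip
\noindent\textbf{Case 2: $\beta$ is white.} The indices $k<x$ and $k>d-y$ are plain. Put $s=\ell(\alpha I)$ and $t=\ell(I\beta)$. Then $s$ is a symbol if $y\ge1$, $t$ is a symbol if $x\ge1$, and neither symbol occurs in any other arc of the two chains. By \eqref{eq:inherit}, $\ell^*(\alpha I)=\ell^*(I\beta)=\ell^*$.

If $y\ge1$, the index $k=d-y$ is active. Cancel $\ell^*g^*$ if $|I|\le d-2$, and cancel $\ell^*$ if $|I|=d-1$. This leaves
\[
P_k\,s=a_k\,\ell\,\gamma+S_{k+1}\,t,
\]
where $\gamma=1$ or $\gamma=g^*$ respectively. So $P_{d-y}$ is exchanged for $s$.

If $x\ge1$, the index $k=x$ is active. Cancelling $\ell^*$ leaves
\[
t\,S_x=a_x\,\ell\,g+s\,\gamma'P_{x-1},
\]
where $\gamma'=ff'$ if $x=d-1$ and $\gamma'=g(\alpha I)$ otherwise. So $t$ is exchanged for $S_x$. In both relations the two monomials are coprime.

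The indices $x<k<d-y$ are idle; suppose there is one. For these indices $S_kP_k\equiv N_k\equiv st(\ell^*)^2$ and $a_kb_k\equiv \ell(\alpha I\beta)\,\ell\,(\ell^*)^2$. Since $\tau_k=(S_kP_k/N_k)\wedge(a_kb_k/N_k)$ has a frozen first factor, the sum telescopes:
\[
\sum_{x<k<d-y}\tau_k=\frac{S_{x+1}/P_x}{S_{d-y}/P_{d-y-1}}\wedge\frac{\ell(\alpha I\beta)\,\ell}{st}.
\]
Both $S_{x+1}/P_x$ and $S_{d-y}/P_{d-y-1}$ equal $g(\alpha I)s/t$. (For $y=0$ the latter is $ff'/(tf')$.) So the sum is zero.
\end{proof}

\begin{cor}\label{cor:connected}
All chains are connected by flips. Every mutable symbol belongs to some $\zz_T$, but not to all of them.
\end{cor}

\begin{proof}
Write $J_r=[p_r,p_r+r)$ for $0<r<n$, with $p_r-p_{r+1}\in\{0,1\}$. Lowering $p_r$ at the first $r$ with $p_r>p_{r+1}$ is a flip, and repeating this leads to a fan. Raising $p_1,p_2,\dots$ in turn takes the fan at $p$ to the fan at $p+1$. A symbol $X_k$, $\lambda$ or $\lambda^*$ of the arc $[p,q)$ belongs to the fan at $p$ but not to the fan at $p+1$.
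\end{proof}

Fix a chain $T$, and let $\A$ be the abstract cluster algebra of $\Sigma_T$. The values of the symbols are nonzero, so by the Laurent phenomenon, substituting them defines a homomorphism
\[
\phi:\A\to\operatorname{Frac}R.
\]
Every $\Sigma_{T'}$ is realized as a seed of $\A$, and $\phi$ sends its variables to their values.

\subsection{The Weyl generators}

We first work with generic flags. A \emph{left step} goes from $(A,B)$ to $(\alpha A,B)$ and carries the ladder $L^{\epsilon(\alpha)}(X(A,B),X(\alpha A,B),f(\alpha,A))$. A \emph{right step} goes from $(A,B)$ to $(A,\beta B)$ and carries the ladder $L^{-\epsilon(\beta)}(X(A,B),X(A,\beta B),f(\beta,B))$.

Let $A,B$ be generic flags, and let $w,w'$ be words of independent generic letters. Consider the path with two branches starting at $(A,B)$. One goes by left steps to $(wA,B)$, and the other by right steps to $(A,w'B)$. Treat all labels of its ladders as independent symbols, and freeze the labels $f$ and the two end columns. The sum of the ladders is then a quiver.

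\begin{lemma}\label{lem:det}
Let $\alpha_1,\dots,\alpha_i$ be some of the vectors in $w$, and $\beta_1,\dots,\beta_j$ some of the vectors in $w'$, listed from left to right. Let $\delta,\delta'\in\{0,1\}$ and $i+j+\delta+\delta'=d$. Then
\[
D=(-1)^{(d-1)i}\,A^\delta\wedge\beta_1\wedge\dots\wedge\beta_j\wedge B^{\delta'}\wedge\alpha_1\wedge\dots\wedge\alpha_i
\]
is the value of a cluster or frozen variable of this quiver.
\end{lemma}

\begin{proof}
For vectors $\alpha,\beta$, define \emph{twisted} left and right steps by
\[
(A*\beta)^k=A^{k-1}\wedge\beta,\qquad (B*\alpha)^k=(-1)^{d-1}B^{k-1}\wedge\alpha\qquad(0<k<d).
\]
The same formulas with $k=d$ give the label $f$ of the step. A twisted step carries the negative of the usual ladder, formed with its own labels. Steps by generic letters preserve transversality, so all labels below have nonzero values. We use two moves.

\emph{Turning.} Starting from a pair $(A',B')$, the left step by a vector $\alpha$ and the twisted right step by $\alpha$ produce the same $d$ labels $\alpha\wedge A'^{\,k-1}\wedge B'^{\,d-k}$, $1\le k\le d$. Their ladders agree up to arrows among these $d$ labels. The same holds for a right step and the twisted left step. At the end of a branch these labels are frozen, so a final vector step can be replaced by the twisted step on the other side.

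\emph{Commuting.} In Lemma~\ref{lem:square}, twisting the left step multiplies $a_k$ and $S_k$ by $(-1)^{k-1}$. Twisting the right step multiplies $b_k$ and $S_k$ by $(-1)^k$. Either twist changes the sign of $N_k$ relative to the other two terms of \eqref{eq:three}. So if exactly one step is twisted, the relation becomes
\[
a_kb_k=S_kP_k+N_k .
\]
In this case, by \eqref{eq:ladder}, the quivers of the two routes from $P$ to $S$ differ by $\pm\sum_k[a_kb_k,S_kP_k,N_k]$. By Lemma~\ref{lem:exchange}, the two steps can be interchanged by mutations: exchange $a_k$ for $b_k$ in increasing order of $k$, or $b_k$ for $a_k$ in decreasing order. If both steps are twisted, then \eqref{eq:three} is unchanged, and the same two lemmas let us exchange the column $P$ for $S$.

Now read $w$ from left to right. The letter being read will always be the last step of its branch. If it is not one of the $\alpha$'s, discard this step and freeze the preceding column. Otherwise turn it, and commute it past all remaining untwisted steps of the branch. At the end, the branch consists of twisted right steps from $(A,B)$ to $(A,B*\alpha_1*\dots*\alpha_i)$.

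Treat $w'$ in the same way, obtaining twisted left steps from $(A,B)$ to $(A*\beta_1*\dots*\beta_j,B)$. Exchanging $P$ for $S$ across the $i\times j$ grid of squares spanned by the two branches, we reach the column of
\[
(A*\beta_1*\dots*\beta_j,\ B*\alpha_1*\dots*\alpha_i).
\]
Its entry with index $j+\delta$ is $D$. If $j+\delta$ is $0$ or $d$, then $D$ is instead the label $f$ of the last step.
\end{proof}

\begin{prop}\label{prop:weyl}
Every Weyl generator is the image under $\phi$ of a cluster or frozen variable, up to sign for the pairings when $d$ is even.
\end{prop}

\begin{proof}
Let $p$ be black and $q$ white, with $p<q<p+n$, and put $J=[p,q)$. Then $u_q(u_p)=X_1(J)$. By taking complements and duals, assume $|J|\le n/2$. The label $Y_1(J)$ is the symbol $X_1(J)$, unless $J=\bullet\circ^y$ is short, in which case it is $\lambda(J)$ or $f_p$. This settles the pairings.

By duality it remains to treat the determinant of $d$ chosen vectors. They cut the circle into $d$ arcs, each starting at a chosen vertex. Since $n>d^2$, either two of these arcs have length at least $d$, or one has length at least $n-(d-1)^2\ge2d$. So there are disjoint arcs $[p,p+d)$ and $[q,q+d)$, with $p<q<p+n$, that contain no chosen vertex except possibly $p$ and $q$.

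Take a chain that passes through $[p,p+d)$, grows on the right to $[p,q)$, and then grows on the left to $[q+d-n,q)$. This part of the chain is the path of Lemma~\ref{lem:det}, with
\[
A=\F_p,\quad B=\F_q,\quad w=u_{q+d-n}\cdots u_{p-1},\quad w'=u_{p+d}\cdots u_{q-1}.
\]
Its interior columns consist of $X$-symbols that occur in no other ladders. Its frozen labels are pairwise coprime monomials in other symbols. Substituting such monomials for frozen vertices commutes with mutation, so the mutations of Lemma~\ref{lem:det} can be performed in the seed of the chain.

The lemma expresses $D$ as a Laurent polynomial in the labels. After denominators are cleared this is a polynomial identity, so it holds for our flags too. Take $\delta=1$ if $p$ is chosen, so that $A^1=u_p$, and $\delta=0$ otherwise. Choose $\delta'$ likewise for $q$. Then $D=u_{i_1}\wedge\dots\wedge u_{i_d}$, where $p\le i_1<\dots<i_d<p+n$ are the chosen vertices. By twisted periodicity this is the required determinant, with the correct sign. Finally, if $D$ is a frozen label of the path, that label is a single symbol, because $D$ is irreducible.
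\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:weyl}, the image of $\phi$ contains $R$. So the values of $\zz_T$ generate a field of transcendence degree $dn-d^2+1$. By Lemma~\ref{lem:count} they are algebraically independent. Hence $\phi$ is injective, and we may write $R\subseteq\A$. This also proves (a).

Next, every cluster or frozen variable $z$ that lies in $R$ is irreducible in $R$. Indeed, any factor of $z$ in $R\subseteq\A$ is a scalar times a Laurent monomial in an extended cluster containing $z$. No frozen variable has a negative exponent in this monomial, by the Laurent phenomenon. Nor does a mutable variable $y$, since $y^{-1}=y'/(M+N)$ in the adjacent cluster and $M+N$ is not a unit there. Here $M\ne N$: by Corollary~\ref{cor:connected} and Proposition~\ref{prop:flip} no mutable vertex is isolated, and this property is invariant under mutation. Thus in any factorization of $z$, one of the two factors is constant.

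Suppose that some $h\in\A$ is not in $R$, and write $h$ as a reduced fraction over the factorial ring $R$. By the Laurent phenomenon, a prime factor of its denominator is proportional to a mutable variable in every extended cluster contained in $R$. Let it be proportional to $z\in\zz_T$. By Corollary~\ref{cor:connected}, some sequence of flips mutates $z$, and all clusters along the way lie in $R$. Consider the cluster just after the first mutation $zz'=M+N$ at $z$. Its variables other than $z'$ are algebraically independent of $z$. Also $z'$ is not proportional to $z$, as $M+N$ does not involve $z$. This is a contradiction, so $\A=R$.

The values of the symbols are multi-homogeneous. Suppose that a seed is multi-homogeneous and $zz'=M+N$. If $M$ and $N$ had different multidegrees, then $z$ would divide $M$ in $R$. This is impossible, because the variables of a seed are non-proportional primes. So $z'$ is multi-homogeneous, and (b) follows by induction.

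The set of chains involves no base point. So the shift $u_j\mapsto u_{j+1}$ carries the seeds $\Sigma_T$ of a signature to those of its cyclic shift. This proves (c).
\end{proof}

\section{Beyond the Main Theorem}\label{sec:beyond}

\subsection{Comparison with the weave seeds}

Let $d$ be odd. For each cut $(p,q)$ with $d<q-p<n-d$, Fu defines an initial seed $\Sigma(p,q)$ using weaves. Let $T(p,q)$ be the chain whose diagonals join $p$ to $p+2,\dots,q$ and join $q$ to $q+2,\dots,p+n$. We quote three facts about these seeds, none of which involves Fu's main theorem.

\begin{enumerate}
\item[(F1)] The seeds $\Sigma(p,q)$ are mutation equivalent \cite[\S4.1]{Fu}. This is what makes their cluster algebra $\A_\sigma$ well defined.
\item[(F2)] The variables of $\Sigma(p,q)$ are listed in \cite[\S4.2]{Fu}. In our notation the list is $\zz_{T(p,q)}$, with the $f_j$ frozen. The variable from the first patch of an $X$- or $Y$-strip is a $\lambda$ or $\lambda^*$, and the other mutable ones are the $X_k$.
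\item[(F3)] The quiver of $\Sigma(p,q)$ has a simple arrow at some mutable vertex, for instance along the cut \cite[\S4.3]{Fu}.
\end{enumerate}

\begin{prop}
The seed $\Sigma(p,q)$ equals $\Sigma_{T(p,q)}$, up to reversing all arrows. Hence $\A_\sigma=R$.
\end{prop}

\begin{proof}
We first show that $\A_\sigma\subseteq R$. Otherwise, by (F1), (F2) and the Laurent phenomenon, some mutable symbol $z$ is proportional to a variable in every $\zz_{T(p,q)}$. Some flip exchanges $z$ for a symbol $z'$, say $zz'=M+N$. Every symbol lies in some $\zz_{T(p,q)}$; choose one containing $z'$. Then $M/(zz')$ and $N/(zz')$ are Laurent polynomials in this cluster. They are positive on the positive orthant and sum to $1$, so they are bounded there and hence constant. This is absurd, since $M\ne N$ are monomials in one cluster.

Now let $z\in\zz_{T(p,q)}$ be mutable, and let $\Phi$ and $\Phi'$ be its exchange binomials in our seed and in Fu's. We have $\Phi'/z\in R$, so this element is Laurent in our adjacent cluster. Thus $\Phi$ divides $\Phi'$ as a Laurent polynomial. For Laurent monomials $m,m'$ with $m\neq1$, the binomial $1+m$ divides $1+m'$ only if $m'$ is an integer power of $m$. So Fu's arrows at $z$ are ours multiplied by an integer $c_z$. By skew-symmetry, $c_z$ is constant on each connected component of the mutable part of our quiver.

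There is only one component. In any chain, the columns with $d<|J|<n-d$ are joined by zigzags and so lie in one component. Flips preserve this component, since mutations preserve components and each flip leaves one of these columns untouched. A symbol of a short arc $K$ is eventually exchanged in some flip. At that moment it is joined to the mutable symbol $a_k$, which belongs to a longer arc. Descending induction on $|K|$ puts it in the same component.

So $c_z$ is constant, and it equals $\pm1$ by (F3).
\end{proof}

\subsection{Special signatures}

When all vertices are black, $X_k([p,q))$ is the Pl\"ucker coordinate on $[p,p+k)\cup[q,q+d-k)$, and a fan gives the familiar rectangles cluster of the Grassmannian. The agreement of $\A_\sigma$ with the structures of Scott, Fomin--Pylyavskyy and Carde is shown in \cite[\S5]{Fu}, and by the proposition it applies to our seeds.

Beyond the inequality $n\ge 2d+4$, the hypothesis $n>d^2$ was used only to find the two arcs in Proposition~\ref{prop:weyl}. We have not treated smaller $n$, for which \cite[\S5]{Fu} has further results on special signatures.

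\end{document}
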